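# A short proof of the Baeumer–Kovács–Toniazzi theorem on one-sided Lévy operators with boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeumer, Kovács and Toniazzi proved that twelve one-sided nonlocal operators on an interval generate positive contraction semigroups in dual pairs. They also proved that interpolated Grünwald schemes converge to these semigroups, in four of the cases under an additional regularity hypothesis (H1). We derive all of this from a single resolvent estimate. The proof does not use (H1), which settles their question of whether it can be dropped.

## 1. The theorem

### The operators

Let $\phi$ be a measure on $(0,\infty)$ with
$$\int (y\wedge y^2)\,\phi(dy)<\infty,\qquad \int_{(0,1)}y\,\phi(dy)=\infty. \tag{H0}$$
Writing a hat for the Laplace transform, put
$$\Phi(x)=\int_x^\infty\phi((y,\infty))\,dy,\qquad \psi(\xi)=\int(e^{-\xi y}-1+\xi y)\,\phi(dy)=\xi^2\widehat\Phi(\xi).$$
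Then $\Phi$ is integrable near $0$, $\Phi(0+)=\infty$, and $\psi$ is convex. The ratio $\psi(\xi)/\xi=\int_0^\infty(1-e^{-\xi y})\phi((y,\infty))\,dy$ increases from $0$ to $\infty$.

For $k\in L^1(0,2)$ let
$$T_k^+f(x)=\int_{-1}^xk(x-y)f(y)\,dy,\qquad T_k^-f(x)=\int_x^1k(y-x)f(y)\,dy,$$
and let $\langle p,f\rangle=\int_{-1}^1pf\,dx$.

Fix boundary conditions $\mathrm L\in\{\mathrm D,\mathrm N,\mathrm N^*\}$ at $-1$ and $\mathrm R\in\{\mathrm D,\mathrm N\}$ at $1$. Let $\Omega$ be $[-1,1]$ with the endpoints of type D removed, and put $X_-=C_0(\Omega)$ and $X_+=L^1[-1,1]$.

The backward operator $A_-$ and the forward operator $A_+$ both have the form $f\mapsto(\mathcal Ff)'$. The flux $\mathcal Ff$ is:

- $T_\Phi^-f'$ for $A_-$, with $f$ absolutely continuous;
- $T_\Phi^+f'$ for $A_+$ if $\mathrm L\ne\mathrm N^*$, with $f$ absolutely continuous;
- $(T_\Phi^+f)'$ for $A_+$ if $\mathrm L=\mathrm N^*$.

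The domain of $A_\pm$ consists of all $f\in X_\pm$ with $(\mathcal Ff)'\in X_\pm$ that satisfy the two boundary conditions. Condition D means $f=0$, and N means $\mathcal Ff=0$. Condition $\mathrm N^*$ means $f'=0$ for $A_-$ and $\mathcal Ff=0$ for $A_+$. Derivatives are distributional on $(-1,1)$, and boundary values are one-sided limits. These are the twelve operators of [BKT, Table 1].

### The scheme

Let $n\ge4$, $h=2/(n+1)$ and $x_i=-1+ih$. Define
$$\sum_{k\ge0}\gamma_kz^k=\psi\Big(\frac{1-z}h\Big),\qquad s_k=\gamma_0+\dots+\gamma_k,$$
with $\gamma_k=0$ for $k<0$. Let $M=(M_{ij})_{i,j\ge1}$ have entries $M_{ij}=\gamma_{j-i+1}$ for $i\ge2$, and first row
$$(b_1,b_2,b_3,\dots)=\begin{cases}(\gamma_1,\gamma_2,\gamma_3,\dots),&\mathrm L=\mathrm D,\\ (-s_0,-s_1,-s_2,\dots),&\mathrm L=\mathrm N,\\ (s_1,\gamma_2,\gamma_3,\dots),&\mathrm L=\mathrm N^*.\end{cases}$$
Let $Q$ be the upper left $n\times n$ corner of $M$, except that $Q_{in}=\sum_{j\ge n}M_{ij}$ if $\mathrm R=\mathrm N$.

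Let $\omega_h:[0,1]\to[0,1]$ be continuous, with $\omega_h(0)=0$ and $\omega_h(1)=1$. For $\lambda\in[0,1]$ and $\bar\lambda=1-\lambda$, put
$$(D^l,N^l)=\begin{cases}(\omega_h(\lambda),1),&\mathrm L=\mathrm D,\\(1,\lambda),&\mathrm L\ne\mathrm D,\end{cases}\qquad (D^r,N^r)=\begin{cases}(\omega_h(\bar\lambda),1),&\mathrm R=\mathrm D,\\(1,\bar\lambda),&\mathrm R=\mathrm N.\end{cases}$$
The interpolation matrix $G(\lambda)$ maps $u\in\mathbb R^{n+1}$ to the vector $v$ given by
$$\begin{aligned}
v_1&=Q_{11}u_1+D^l\sum_{j=2}^nQ_{1j}u_j,\\
v_i&=N^lQ_{i1}u_1+\sum_{j=2}^n(\lambda Q_{ij}+\bar\lambda Q_{i-1,j-1})u_j+N^rQ_{i-1,n}u_{n+1}\qquad(2\le i\le n),\\
v_{n+1}&=D^r\gamma_0u_n+Q_{nn}u_{n+1}.
\end{aligned}\tag{1}$$
With $\Pi_\lambda f=(f(x_{j-1}+\lambda h))_{j=1}^{n+1}$, set
$$G_h^-f(x_{i-1}+\lambda h)=(G(\lambda)\Pi_\lambda f)_i,\qquad G_h^+f(x_{i-1}+\lambda h)=(G(\lambda)^T\Pi_\lambda f)_i,$$
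where $\lambda<1$ except at the point $1$.

The choice $\omega_h(\lambda)=\lambda|\gamma_1|/(\lambda|\gamma_1|+\bar\lambda\gamma_0)$ gives exactly the operators $G^{\mathrm{LR}}_{\pm h}$ of [BKT, §3.3]. The tails in the last column of $Q$ are written there as finite sums; the two forms agree by Lemma 3(i) below.

**Theorem.** *Assume (H0). For each of the six pairs $\mathrm{LR}$ the following hold.*

**(a)** *$A_\pm$ generates a positive, strongly continuous contraction semigroup $P_t^\pm$ on $X_\pm$.*

**(b)** *$\langle P_t^+p,f\rangle=\langle p,P_t^-f\rangle$ for $p\in X_+$ and $f\in X_-$. Moreover, $A_\pm$ is the part in $X_\pm$ of the adjoint of $A_\mp$.*

**(c)** *$G_h^\pm$ generates a positive contraction semigroup on $X_\pm$. For every $f\in X_\pm$ and $t_0>0$,*
$$\sup_{0\le t\le t_0}\big\|e^{tG_h^\pm}f-P_t^\pm f\big\|_{X_\pm}\to0\qquad(h\to0).$$

### Previous work and what is new

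The stable case, and the interpolation matrices themselves, are due to Baeumer, Kovács and Sankaranarayanan [BKS]. The best general result I know is that of Baeumer, Kovács and Toniazzi [BKT, Theorem 5.1, Corollaries 5.2 and 5.4]. All numbering and comparisons here refer to its arXiv version.

They prove (a) and (b) under (H0), relying for the pair $\mathrm{N^*D}$ on a resolvent formula from fluctuation theory. They prove (c) under (H0) in eight cases. For the backward DD, $\mathrm{N^*D}$ and $\mathrm{N^*N}$ operators and the forward $\mathrm{N^*D}$ operator, they assume a hypothesis (H1) which makes the scale function $C^2$. Whether (H1) can be dropped is left open in [BKT, §1.2].

Their proof has twelve separate consistency theorems. Each constructs specially corrected approximants $f_h\to f$ with $G_h^\pm f_h\to A_\pm f$. These rest on error bounds for convolution quadrature and on refined expansions at the boundary.

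We argue in the opposite direction: *every solution of the discrete resolvent equation almost solves the continuous one*. There are no approximants to construct and no convergence rates are needed. One matrix estimate, Proposition 6, covers the backward and forward problems together. The new contributions are this proof, the removal of (H1), and the freedom in $\omega_h$. The consistency rates recorded in [BKT, §4] and the pathwise results of their Part II are separate statements, which we do not treat.

Describing the domains by scale functions and the resolvents by Neumann series is an idea from [BKS, BKT]. The resolvent formulas for killed and reflected processes are older; see [K, Chapter 8]. We prove a unified version in §2. The weights $\gamma_k$ are those of Lubich's convolution quadrature [L]. Discrete scale functions are used to approximate continuous ones in [MVJ]. Explicit discrete and continuous inverses are compared in [BKP], for a different scheme in the stable DD case.

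### Results used without proof

Apart from elementary real and functional analysis, we use two standard facts. Both are also inputs to [BKT].

**Scale function** [KKR, Theorem 2.1, Lemmas 2.3, 2.4 and 3.1]. Under (H0) there is a continuous, strictly increasing function $W$ on $[0,\infty)$ with $W(0)=0$, $W\in C^1(0,\infty)$ and $\widehat W=1/\psi$ on $(0,\infty)$. We put $w=W'$ and extend $W$ by zero to the negative half-line.

**Trotter–Kato theorem** [EN, Theorem III.4.9]. Suppose the operators $G_h$ generate contraction semigroups on a Banach space, and $(1-G_h)^{-1}$ converges strongly to an operator $S$ with dense range. Then $S=(1-A)^{-1}$, where $A$ generates a strongly continuous contraction semigroup. Moreover, $e^{tG_h}\to e^{tA}$ strongly, uniformly on bounded time intervals.

## 2. The continuous operators

Laplace transforms give $\Phi*w=1$ a.e., and so $\Phi*W(x)=x$. We have $T_k^\pm T_m^\pm=T_{k*m}^\pm$, and $\langle T_k^+p,f\rangle=\langle p,T_k^-f\rangle$ for $p\in L^1$ and $f\in L^\infty$. In particular $T_w^\pm T_\Phi^\pm=T_1^\pm$, so $T_\Phi^\pm$ is injective on $L^1$. Write $K_\pm=T_W^\pm$.

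The boundary conditions are encoded by two functions $\ell,r$ and a number $\kappa$. Let $r(x)=W(1-x)$ if $\mathrm R=\mathrm D$, and $r=1$ if $\mathrm R=\mathrm N$. Define $\ell$ and $\kappa$ by the table.

| $\mathrm L$ | $\ell(x)$ | $\kappa$ if $\mathrm R=\mathrm D$ | $\kappa$ if $\mathrm R=\mathrm N$ |
|---|---|---|---|
| $\mathrm D$ | $W(1+x)$ | $W(2)$ | $1$ |
| $\mathrm N$ | $1$ | $1$ | $0$ |
| $\mathrm N^*$ | $w(1+x)$ | $w(2)$ | $0$ |

For $g\in L^\infty$ and $c\in\mathbb R$, put
$$B(g,c)=\langle\ell,g\rangle+c\kappa.$$

**Lemma 1.** *For $f,g\in X_-$ and $p,q\in X_+$,*
$$\begin{aligned}
A_-f=g&\iff f=K_-g+cr\ \text{ for some $c$ with }\ B(g,c)=0,\\
A_+p=q&\iff p=K_+q+c\ell\ \text{ for some $c$ with }\ \langle q,r\rangle+c\kappa=0.
\end{aligned}$$

*Proof.* Let $g\in L^\infty$. The equation $(T_\Phi^-f')'=g$ says that, for some constant $c_0$,
$$-T_\Phi^-f'=T_1^-g+c_0=T_\Phi^-\big(T_w^-g+c_0w(1-\cdot)\big).$$
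By injectivity this is equivalent to $-f'=T_w^-g+c_0w(1-\cdot)$, that is, to
$$f=K_-g+c_0W(1-\cdot)+c_1.$$
At the endpoint $1$, condition D says $c_1=0$ and condition N says $c_0=0$. Either way $f=K_-g+cr$. The formulas above then show that $B(g,c)$ equals $f(-1)$, $-\mathcal Ff(-1)$ or $-f'(-1)$ when $\mathrm L$ is D, N or $\mathrm N^*$, respectively.

By reflection, for $\mathrm L\neq\mathrm N^*$ the solutions of $(\mathcal Fp)'=q$ are $p=K_+q+c_0W(1+\cdot)+c_1$. For $\mathrm L=\mathrm N^*$ the equation says $T_\Phi^+p=T_1^+T_1^+q+c_0(1+\cdot)+c_1$. By injectivity its solutions are
$$p=K_+q+c_0W(1+\cdot)+c_1w(1+\cdot).$$
In both cases $\mathcal Fp=T_1^+q+c_0$. The condition at $-1$ says $c_1=0$ for $\mathrm L=\mathrm D$, and $c_0=0$ otherwise. Thus $p=K_+q+c\ell$. Finally, $\langle q,r\rangle+c\kappa$ equals $p(1)$ if $\mathrm R=\mathrm D$, and $\mathcal Fp(1)$ if $\mathrm R=\mathrm N$. ∎

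On $L^1$ and $L^\infty$ we have $\|K_\pm^m\|\le(2W(2))^m/m!$. Hence $E_\pm=\sum_{m\ge0}K_\pm^m=(1-K_\pm)^{-1}$ is bounded and positive. Put
$$\Delta=\kappa+\langle\ell,E_-r\rangle=\kappa+\langle E_+\ell,r\rangle\ge\langle\ell,r\rangle>0.$$
Define bounded operators $S_-:L^\infty\to C[-1,1]$ and $S_+:L^1\to L^1$ by
$$S_-\eta=\frac{\langle E_+\ell,\eta\rangle}\Delta E_-r-K_-E_-\eta,\qquad S_+q=\frac{\langle q,E_-r\rangle}\Delta E_+\ell-K_+E_+q.$$
By inspection,
$$\langle S_+q,\eta\rangle=\langle q,S_-\eta\rangle.\tag{2}$$

**Lemma 2.** *On $X_\pm$, the operator $S_\pm$ is the inverse of $1-A_\pm$ and has dense range. Moreover, if $g\in L^\infty$, $c\in\mathbb R$ and $f=K_-g+cr$, then*
$$f=S_-(f-g)+\Delta^{-1}B(g,c)\,E_-r.\tag{3}$$

*Proof.* For $f=K_-g+cr$, the equation $f-g=\eta$ is equivalent to $g=E_-(cr-\eta)$. When it holds,
$$f=cE_-r-K_-E_-\eta,\qquad B(g,c)=c\Delta-\langle E_+\ell,\eta\rangle.$$
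Eliminating $c$ gives (3). For a given $\eta$, exactly one $c$ makes $B(g,c)=0$, and then $f=S_-\eta$. This $f$ vanishes at the endpoints of type D, so $f\in X_-$. If $\eta\in X_-$, then also $g=f-\eta\in X_-$. Lemma 1 now shows that $S_-$ inverts $1-A_-$. The same algebra, with $\ell$ and $r$ exchanged, shows that $S_+$ inverts $1-A_+$.

The operator $S_-$ is injective on $L^\infty$, since $f=S_-\eta$ satisfies $\eta=f-(T_\Phi^-f')'$. By (2), $S_+$ has dense range.

Now let $\mu$ be a finite signed measure on $\Omega$ that annihilates $S_-X_-$. Put $a=\Delta^{-1}\int E_-r\,d\mu$ and $m(x)=\int W(x-y)\,\mu(dy)$. Then $\langle E_+(a\ell-m),\eta\rangle=0$ for all $\eta\in X_-$, so $m=a\ell$. Applying $T_\Phi^+$ gives, for $-1<x<1$,
$$\int_{[-1,x]}(x-y)\,\mu(dy)=a\cdot\begin{cases}1+x,&\mathrm L=\mathrm D,\\ \int_0^{1+x}\Phi(y)\,dy,&\mathrm L=\mathrm N,\\ 1,&\mathrm L=\mathrm N^*.\end{cases}$$
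Divide by $1+x$ and let $x\downarrow-1$. The left side tends to $\mu(\{-1\})$, which is finite, and is zero if $\mathrm L=\mathrm D$. Since $\Phi(0+)=\infty$, we get $a=0$ in every case.

Differentiating the display now shows that $\mu$ vanishes on $[-1,1)$. If $1\in\Omega$, then $E_-r(1)=1$, so $\mu(\{1\})=a\Delta=0$. Thus $\mu=0$, and $S_-X_-$ is dense. ∎

## 3. The discrete kernels

Let $\pi_k(t)=e^{-t}t^k/k!$. Asymptotic notation refers to $h\to0$.

**Lemma 3.**

(i) *We have $\gamma_0>0$, $\gamma_k>0$ for $k\ge2$, and $\sum_{k\ge0}\gamma_k=\sum_{k\ge0}s_k=0$. Hence $s_k=-\sum_{j>k}\gamma_j<0$ for $k\ge1$, and $\sum_{k\ge1}|s_k|=\gamma_0\le|\gamma_1|$.*

(ii) *We have $h\gamma_0\to\infty$, $\;|s_1|\ge h\gamma_0-\psi(1)$, and $s_n=O(1)$.*

*Proof.* Put $\xi=1/h$. Expanding the integral that defines $\psi$ gives
$$\gamma_0=\psi(\xi),\qquad\gamma_1=-\xi\psi'(\xi),\qquad\gamma_k=\int\pi_k(y/h)\,\phi(dy)\quad(k\ge2).$$
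For (i), let $z\uparrow1$ and use monotone convergence, first in $\sum\gamma_kz^k$ and then in $\sum s_kz^k=\psi((1-z)/h)/(1-z)$.

For (ii), note that $h\gamma_0=\psi(\xi)/\xi\to\infty$. By convexity,
$$|s_1|=\xi\psi'(\xi)-\psi(\xi)\ge\psi'(\xi)-\psi(1)\ge\psi(\xi)/\xi-\psi(1).$$
Finally, $\sum_kk(k-1)\pi_k(t)=t^2$ gives $\sum_{k>n}\pi_k(y/h)\le y^2/(h^2n(n+1))\le y^2$. So $|s_n|\le\int(1\wedge y^2)\,\phi(dy)$. ∎

For $k\geq 0$, the function $\rho_k(y)=h^{-1}\pi_k(y/h)$ is a probability density on $(0,\infty)$. Put $W_k=\int\rho_kW$ and $w_k=\int\rho_kw$, and let $W_k=w_k=0$ for $k<0$. Summing the exponential series and using $\widehat w(\xi)=\xi\widehat W(\xi)$ gives
$$\Big(\sum_k\gamma_kz^k\Big)\Big(h\sum_kW_kz^k\Big)=1,\qquad W_k-W_{k-1}=hw_k\ge0.\tag{4}$$
For $u\in\mathbb R^{n+1}$, let $Ju$ be the step function equal to $u_j$ on the cell $[x_{j-1},x_j)$. The last cell is taken closed.

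**Lemma 4.**

(i) *If $kh\to x>0$, then $W_k\to W(x)$ and $w_k\to w(x)$.*

(ii) *$\max_{k\le n+1}|W_k-W(kh)|\to0$ and $\max_{k\le n+1}hw_k\to0$.*

(iii) *For $i=0,1$, the step function $J\big((w_{j-i-1})_{j=1}^{n+1}\big)$ tends to $w(1+\cdot)$ in $L^1$.*

*Proof.* Part (i) is the Post–Widder formula, and we recall the argument. Since $k!\ge(k/e)^k$,
$$\rho_k(y)\le h^{-1}e^{-k(t-1-\log t)},\qquad t=y/(kh).$$
Given $\delta>0$, there is $\varepsilon>0$ such that $t-1-\log t\ge\varepsilon(1+y)$ whenever $|y-x|\ge\delta$ and $h$ is small. On that set, $\rho_k(y)\le o(1)e^{-y}$ uniformly. Both $W$ and $w$ are continuous at $x$ and integrable against $e^{-y}$, so (i) follows.

The first limit in (ii) follows from (i), because $W_k$ is nonnegative and nondecreasing in $k$, and $W$ is continuous with $W(0)=0$. The second then follows from (4).

In (iii), the step functions are nonnegative and converge pointwise on $(-1,1]$ by (i). Their integrals $W_{n-i}$ tend to $W(2)=\int_0^2w$. Scheffé's lemma applies. ∎

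## 4. The rows of $G(\lambda)$

We rewrite $G(\lambda)$ as a convolution acting on an extension of $u$. Let $v=G(\lambda)u$. Put $U_j=u_j$ for $2\le j\le n$, and
$$U_1=\begin{cases}u_1,&\mathrm L\ne\mathrm N^*,\\ \lambda u_1+\bar\lambda u_2,&\mathrm L=\mathrm N^*.\end{cases}$$
Put also $u_j^\circ=u_j$ for $j\le n$. Extend both sequences to $j>n$ as follows.

- If $\mathrm R=\mathrm D$, let $u_j^\circ=0$, $\;U_{n+1}=u_{n+1}$, and $U_j=0$ for $j>n+1$.
- If $\mathrm R=\mathrm N$, let $u_j^\circ=u_n$ and $U_j=\lambda u_n+\bar\lambda u_{n+1}$.

Write $U_\infty$ for the eventual value of $U_j$, and set
$$F_i=\sum_{k\ge0}s_kU_{i+k},\qquad V_i=\sum_{k\ge0}\gamma_kU_{i-1+k}=F_{i-1}-F_i.$$
Both vanish for $i>n+2$, by Lemma 3(i).

For either choice of $\mathrm R$, the first $n$ rows of (1) read
$$v_1=b_1u_1+D^l\sum_{j\ge2}b_ju_j^\circ,\tag{5}$$
$$v_i=N^lM_{i1}u_1+\sum_{j\ge2}M_{i-1,j-1}U_j+\lambda\sum_{j\ge2}(M_{ij}-M_{i-1,j-1})u_j^\circ\qquad(2\le i\le n).$$
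The differences $M_{ij}-M_{i-1,j-1}$ vanish for $i\ge3$. For $i=2$ they equal $0$, $-b_j$ or $-\gamma_0\mathbf 1_{\{j=2\}}$ when $\mathrm L$ is D, N or $\mathrm N^*$, respectively. Therefore
$$v_i=V_i\quad(3\le i\le n),\qquad v_2=\begin{cases}V_2,&\mathrm L\ne\mathrm N,\\-F_2-\lambda v_1,&\mathrm L=\mathrm N.\end{cases}\tag{6}$$
The last row is
$$v_{n+1}=\begin{cases}D^r\gamma_0u_n+\gamma_1u_{n+1},&\mathrm R=\mathrm D,\\ \gamma_0(u_n-u_{n+1}),&\mathrm R=\mathrm N.\end{cases}\tag{7}$$

**Lemma 5.** *The matrices $e^{tG(\lambda)}$ and $(1-G(\lambda))^{-1}$ are substochastic. The operators $G_h^\pm$ are bounded on $X_\pm$, generate positive contraction semigroups, and satisfy $\langle G_h^+p,f\rangle=\langle p,G_h^-f\rangle$.*

*Proof.* The off-diagonal entries of $G(\lambda)$ are nonnegative, by (1) and Lemma 3(i). To find the row sums, take $u=(1,\dots,1)$.

- By (5) and (7), $v_1\le\sum_jb_j\le0$ and $v_{n+1}\le0$.
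- For $2\le i\le n$ we have $V_i\le0$, since $U_i=1\ge U_j$ for all $j$.
- If $\mathrm L=\mathrm N$, then $U_{j+1}=u_j^\circ$ gives $-F_2=v_1$, so $v_2=\bar\lambda v_1\le0$.

By (6), all row sums are nonpositive. This proves the first claim.

Let $f\in X_-$. The function $G_h^-f$ is continuous on each cell. At a node $x_i$ with $1\le i\le n$, both one-sided limits equal $\sum_{j=1}^nQ_{ij}f(x_j)$. To see this, use row $i$ of (1) at $\lambda=1$ and row $i+1$ at $\lambda=0$, together with $N^r(1)f(1)=N^l(0)f(-1)=0$. At an endpoint of type D, $G_h^-f$ vanishes because $f$ does and $\omega_h(0)=0$.

So $G_h^-$ acts boundedly on $X_-$, and $\Pi_\lambda G_h^-=G(\lambda)\Pi_\lambda$ for all $\lambda\in[0,1]$. The remaining claims follow from the matrix statements and the identity
$$\int_{-1}^1p\,dx=\int_0^1h\sum_j(\Pi_\lambda p)_j\,d\lambda.\tag{8}$$
∎

## 5. The resolvent estimate

**Proposition 6.** *Uniformly in $\lambda\in[0,1]$ and in $\eta\in\mathbb R^{n+1}$ with $\|\eta\|_\infty\le1$,*
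$$\sup_{[-1,1]}\big|J(1-G(\lambda))^{-1}\eta-S_-J\eta\big|\to0.$$

*Proof.* All $O$ and $o$ terms below are uniform in $\lambda$ and $\eta$. Put
$$u=(1-G(\lambda))^{-1}\eta,\qquad v=G(\lambda)u=u-\eta,\qquad g=Jv.$$
By Lemma 5, $\|u\|_\infty\le1$ and $\|v\|_\infty\le2$. We shall find $c\in\mathbb R$ such that $f=K_-g+cr$ satisfies
$$Ju=f+o(1)\ \text{ uniformly on }[-1,1],\qquad B(g,c)=o(1).\tag{9}$$
This suffices. It gives $f-g=J\eta+o(1)$, and then (3) gives $f=S_-J\eta+o(1)$.

**Step 1: the sequence $V$.** We use the notation of §4. First,
$$\sum_{j\ge2}b_j(U_j-u_j^\circ)=O(1).$$
If $\mathrm R=\mathrm D$, this sum is $b_{n+1}u_{n+1}$, and $0\le b_{n+1}\le|s_n|=O(1)$. If $\mathrm R=\mathrm N$, then $\sum_{j>n}b_j\le\gamma_0$, so its modulus is at most $\gamma_0|u_{n+1}-u_n|=|v_{n+1}|$. Hence (5) yields
$$b_1u_1+D^l\sum_{j\ge2}b_jU_j=O(1).\tag{10}$$

For $\mathrm L=\mathrm N$, (10) says $F_1=O(1)$, and (6) gives $F_2=O(1)$. For the other two conditions $V_2=v_2$. Thus $V_2=O(1)$ in all cases. Define one more value $U_0$ by
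$$V_1:=\gamma_0U_0+\gamma_1U_1+\sum_{j\ge2}\gamma_jU_j=0.\tag{11}$$

At the right end we use (7) to define $c$ and a sequence $\theta$.

- If $\mathrm R=\mathrm N$, then $V_{n+1}=\gamma_0(u_n-U_\infty)=\bar\lambda v_{n+1}$ and $V_{n+2}=0$. Put $c=U_\infty$ and $\theta=0$.
- If $\mathrm R=\mathrm D$, then $U_\infty=0$. With $\tau=\gamma_0/|\gamma_1|\in(0,1]$,
$$V_{n+1}=(1-D^r)\gamma_0u_n+v_{n+1},\qquad V_{n+2}=\gamma_0u_{n+1}=\tau D^r\gamma_0u_n-\tau v_{n+1}.$$
Put $c=(1-D^r+\tau D^r)h\gamma_0u_n$. Let $\theta$ be the probability vector on $\{n+1,n+2\}$ proportional to $(1-D^r,\tau D^r)$.

In both cases, setting $v_j=0$ for $j>n+1$, we obtain
$$V_j=v_j+\frac ch\,\theta_j+e_j\qquad(j\ge1).\tag{12}$$
Here $e_j=O(1)$, and $e_j=0$ unless $j\in\{1,2,n+1,n+2\}$.

**Step 2: inverting the convolution.** The sequence $U-U_\infty$ is finitely supported and $\sum\gamma_k=0$. So (4) gives
$$U_i=U_\infty+h\sum_{j\ge1}W_{j-i-1}V_j\qquad(i\ge0).\tag{13}$$
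Let $0\le i\le n+1$, and let $x\in[-1,1]$ satisfy $|x-x_i|\le h$. By Lemma 4(ii),
$$W_{j-i-1}=W(y-x)+o(1)\qquad(1\le j\le n+2,\ |y-x_j|\le h),$$
uniformly in all variables. Inserting (12) into (13) therefore gives
$$U_i=K_-g(x)+c\,r(x)+(1+|c|)\,o(1).$$
Take $i=1$ and $x=-1$. Since $U_1$ and $K_-g$ are bounded and $r(-1)>0$, we get $c=O(1)$. Hence
$$U_i=f(x)+o(1)\qquad(0\le i\le n+1,\ |x-x_i|\le h).\tag{14}$$

**Step 3: the left boundary condition.** We show that $B=B(g,c)$ is $o(1)$.

*Case $\mathrm L=\mathrm N$.* By (12),
$$hF_1=h\sum_{j\ge2}V_j=\langle1,g\rangle+c\sum_j\theta_j+O(h)=B+O(h).$$
Since $F_1=O(1)$, we have $B=O(h)$.

*Case $\mathrm L=\mathrm D$.* Here $B=f(-1)$, so $U_0$ and $U_1$ both equal $B+o(1)$ by (14). By (10) and (11),
$$D^l\gamma_0U_0+(1-D^l)|\gamma_1|U_1=O(1).$$
The two coefficients are nonnegative, with sum at least $\gamma_0$. So a convex combination of $U_0$ and $U_1$ is $O(1/\gamma_0)$, and $B=o(1)$.

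*Case $\mathrm L=\mathrm N^*$.* Put $d_i=(U_i-U_{i+1})/h$. For $i=0,1$, equations (13), (4) and (12), together with Lemma 4, give
$$d_i=h\sum_{j\ge1}w_{j-i-1}V_j=\langle w(1+\cdot),g\rangle+c\,w(2)\sum_j\theta_j+o(1)=B+o(1).$$
By (10) and (11),
$$|s_1|(u_1-U_1)+h\gamma_0d_0=O(1).\tag{15}$$
The definition of $U_1$ gives $\lambda(u_1-U_1)=\bar\lambda hd_1$. Multiplying (15) by $\lambda$, we obtain
$$\bar\lambda h|s_1|\,d_1+\lambda h\gamma_0\,d_0=\lambda\,O(1).$$
The two coefficients are nonnegative, and their sum is positive and at least $\lambda h\gamma_0$. So a convex combination of $d_0$ and $d_1$ is $O(1/(h\gamma_0))=o(1)$. Hence $B=o(1)$, and also $d_0=o(1)$.

**Step 4: from $U$ back to $u$.** We have $u_i=U_i$ for $1\le i\le n+1$, with two exceptions.

- If $\mathrm L=\mathrm N^*$, then (15) and $d_0=o(1)$ give $|s_1|(u_1-U_1)=o(h\gamma_0)$. By Lemma 3(ii), $u_1-U_1=o(1)$.
- If $\mathrm R=\mathrm N$, then $U_{n+1}-u_{n+1}=\lambda v_{n+1}/\gamma_0=o(1)$.

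Thus (14) gives $Ju=f+o(1)$, which completes (9). ∎

Step 3 shows why (H1) is unnecessary. Inserting a prescribed function into the first row of $G(\lambda)$ multiplies its error by the large number $\gamma_0$, so precise expansions are required. We instead divide that row by its large coefficients, and convergence without a rate is enough.

## 6. Proof of the Theorem

We first show that $(1-G_h^\pm)^{-1}\to S_\pm$ strongly on $X_\pm$.

**Backward resolvents.** Let $f\in X_-$ and $f_h=(1-G_h^-)^{-1}f$. By uniform continuity, $J\Pi_\lambda f\to f$ in the supremum norm, uniformly in $\lambda$. Proposition 6 gives
$$J\Pi_\lambda f_h=J(1-G(\lambda))^{-1}\Pi_\lambda f=S_-f+o(1),$$
uniformly on $[-1,1]$ and in $\lambda$. For each $x$ there is a $\lambda$ with $f_h(x)=J\Pi_\lambda f_h(x)$. Hence $f_h\to S_-f$ uniformly.

**Forward resolvents.** Let $q\in C[-1,1]$ and $p_h=(1-G_h^+)^{-1}q$. Let $\bar p_h$ be the step function formed by the cell averages of $S_+q$, so that $\bar p_h\to S_+q$ in $L^1$. For almost every $\lambda$ and all $\|\eta\|_\infty\le1$, transposition, Proposition 6 and (2) give
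$$\begin{aligned}
\langle J\Pi_\lambda p_h,J\eta\rangle&=\langle J\Pi_\lambda q,\,J(1-G(\lambda))^{-1}\eta\rangle\\
&=\langle q,S_-J\eta\rangle+o(1)=\langle\bar p_h,J\eta\rangle+o(1),
\end{aligned}$$
uniformly in $\lambda$ and $\eta$. Since $J\Pi_\lambda\bar p_h=\bar p_h$, taking the supremum over $\eta$ gives $\|J\Pi_\lambda(p_h-\bar p_h)\|_1=o(1)$. Integrating over $\lambda$ and using (8) gives $\|p_h-\bar p_h\|_1\to0$.

Thus $p_h\to S_+q$. The discrete resolvents are contractions and $C[-1,1]$ is dense in $L^1$, so this holds for every $q\in X_+$.

**Conclusion.** By Lemma 2, $S_\pm=(1-A_\pm)^{-1}$ has dense range. By Lemma 5 and the Trotter–Kato theorem, $A_\pm$ generates a strongly continuous contraction semigroup and (c) holds. Positivity and the identity $\langle e^{tG_h^+}p,f\rangle=\langle p,e^{tG_h^-}f\rangle$ pass to the limit. This proves (a) and the first part of (b).

Finally, let $f,g\in X_-$. Writing $p=S_+q$ and using (2), we see that $\langle A_+p,f\rangle=\langle p,g\rangle$ holds for all $p$ in the domain of $A_+$ exactly when $f=S_-(f-g)$, that is, when $A_-f=g$. The same argument applies with the roles exchanged. This completes (b). ∎
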